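# A Dilaton-Dominated String Supergravity Model with a Stable Vacuum and a 125 GeV Higgs Boson

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider supersymmetry breaking by the dilaton $F$-term in its most constrained form, where the $B$-term is also specified. This scenario was found to require $m_t\lesssim155$ GeV and $m_h\lesssim91$ GeV, and was later excluded because of charge and colour breaking minima. We exhibit a version which escapes both conclusions with unchanged soft terms and without lowering the string scale. If the vector-like quark doublet needed for string unification lies at the supersymmetry breaking scale $M_S$, the gauge couplings fix $M_S\approx10^9$ GeV. The measured top-quark mass then gives $\tan\beta\approx1.41-1.43$ and $m_h=125\pm2$ GeV. For one sign of $B/A$ we prove that the renormalization-group improved tree-level potential has no minimum below the electroweak one, in any direction of field space. For the other sign such a minimum exists. The price is a fine-tuned electroweak scale.

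## 1. Motivation

String theory does not yet single out a vacuum, so a string-inspired model is judged by how many requirements it meets at once. We ask for five:

1. gauge coupling unification at the heterotic string scale;
2. soft terms of string origin;
3. radiative electroweak breaking;
4. the measured top-quark and Higgs masses;
5. no charge or colour breaking minimum below the electroweak one.

The most economical source of soft terms is the dilaton. If its $F$-term dominates and the vacuum energy vanishes, then [1,2]
$$m_0=\tfrac1{\sqrt3}M,\qquad A=-M,\qquad |B|=2m_0 ,\tag{1.1}$$
where $M$ is the universal gaugino mass. The last relation holds when $\mu$ comes from the Kähler potential [3], and it defines the *special* dilaton scenario. The phase $\theta=\arg(B/A)$ depends on the phase of the dilaton $F$-term.

Lopez, Nanopoulos and Zichichi [4] imposed Eq. (1.1) on a flipped $SU(5)$ model with extra vector-like quarks. For sparticles below 1 TeV they found $\tan\beta\approx1.4-1.6$, $m_t\lesssim155$ GeV and $m_h\lesssim91$ GeV. Experiment has since contradicted both bounds.

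Casas, Lleyda and Muñoz [5] then excluded dilaton dominance in the minimal supersymmetric standard model (MSSM), for $m_0\le500$ GeV and any $B$, because the potential has deeper minima along certain directions [6]. They remarked that the allowed region grows very slowly with $m_0$, but did not pursue very large values. The repairs known to us change the framework. One lowers the string scale to $10^{11}$ GeV [7], and another adds anomalous $U(1)$ $D$-terms [8]. We borrow from Ref. [7] the idea that a shorter running interval helps stability.

It is also known that supersymmetry near $10^{10}$ GeV with small $\tan\beta$ can give a Higgs mass near 125 GeV [9–11]. The closest analysis is that of Ibáñez and Valenzuela [10], where $M_S$ is an input and $B$ is tuned rather than specified.

In this paper we meet all five requirements with Eq. (1.1) intact. Unification fixes $M_S$ (Sec. 2), and the $B$-term fixes $\tan\beta$ and hence $m_h$ (Sec. 3). In Sec. 4 we bound the potential of all the scalars at once, including three generations with quark mixing, instead of testing selected directions. To our knowledge, neither a special dilaton model with these properties nor such a stability proof has been given before.

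Above $M_S$ we use one-loop running, driven by the gauge and top-quark Yukawa couplings, with tree-level matching. Stability refers to the renormalizable tree-level potential with running parameters, as in Ref. [5]. All inequalities are exact statements within this approximation, for central values of the inputs.

## 2. Phenomenology

Below the unification scale $M_U$ the model contains the MSSM, one vector-like quark doublet pair $Q+\bar Q$, and vector-like singlet pairs $D+\bar D$. These are the representations used in Refs. [4,12]. They have no Yukawa couplings, and each pair adds $(\frac15,3,2)$ or $(\frac25,0,1)$, respectively, to the MSSM coefficients $b_a=(\frac{33}5,1,-3)$. Below $M_S\equiv M$ the theory is the Standard Model, with quartic potential $\lambda|H|^4$.

We take the Standard Model couplings at $10^8$ GeV from Ref. [13], which uses $m_t=172.4\pm0.7$ GeV and $m_h=125.10$ GeV:
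$$\alpha_{1,2,3}^{-1}=49.877,\ 36.482,\ 24.362,\qquad y_t=0.589,\qquad \lambda=0.0153\pm0.0041 .$$
Over the next decade the one-loop slopes of $\ln y_t$ and $\lambda$, with respect to the logarithm of the scale, are $-0.0216$ and $-0.0030$. At $10^9$ GeV we therefore have the gauge couplings of Table I and
$$y_t^{\rm SM}=0.56,\qquad \lambda^{\rm SM}=0.0084\pm0.0045,\qquad y_{b,\tau}^{\rm SM}<0.0103 .\tag{2.1}$$

The combination $\alpha_1^{-1}-\frac35\alpha_2^{-1}-\frac25\alpha_3^{-1}$ vanishes at $M_U$ and is insensitive to the $D$ pairs. Its beta coefficient is $8.8$ in the Standard Model and $7.2$ in the MSSM, and the $Q$ pair adds $-2.4$. Its value at $10^8$ GeV is $18.243$, which gives
$$M_U=3.45\times10^{17}\,{\rm GeV}\left(\frac{10^9\,{\rm GeV}}{M_S}\right)^{1/3}\left(\frac{10^9\,{\rm GeV}}{M_Q}\right)^{1/2}.\tag{2.2}$$

We assume that $M_Q$, like $\mu$, comes from the Kähler potential, so that $M_Q\sim M_S$. The heterotic string scale is $5.27\times10^{17}g_U$ GeV [14], or $3.7\times10^{17}$ GeV for the value of $g_U$ found below. Equating it with $M_U$ gives $M_S=0.9\times10^9$ GeV. We set $M_S=10^9$ GeV from now on.

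The remaining unification condition needs two $D$ pairs. We place one at $M_S$, and the other must then lie at $4\times10^{12}$ GeV. The result is $\alpha_U^{-1}=25.127$ and $L\equiv\frac1{2\pi}\ln(M_U/M_S)=3.129$.

We measure masses in units of $M$ and describe the renormalization scale $\Lambda$ by $t=\ln(M_U/\Lambda)/\ln(M_U/M_S)\in[0,1]$. A prime denotes $d/dt$. Define
$$x_a=L\alpha_a,\quad r_a=\frac{\alpha_a}{\alpha_U},\quad k_a=\int_0^t x_ar_a\,dt,\quad n_a=2\int_0^t x_ar_a^2\,dt,\quad p=\frac{3Ly_t^2}{4\pi}.$$
The gaugino masses are $r_a$, and $(1/x_a)'=b_a$. Here $b_a=(7.6,4,1)$ for $t<t_1=0.575$, and $b_a=(7.2,4,0)$ for $t>t_1$. Over an interval with constant $b_a\neq0$, the increments of $k_a$ and $n_a$ are those of $-r_a/b_a$ and $-r_a^2/b_a$.

**Table I.** Gauge quantities at $M_S$. At $M_U$, $x_a=0.1245$.

| $a$ | $\alpha_a^{-1}$ | $x_a$ | $r_a$ | $k_a$ | $n_a$ |
|---|---|---|---|---|---|
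| 1 | 48.374 | 0.0647 | 0.519 | 0.0642 | 0.0972 |
| 2 | 37.642 | 0.0831 | 0.668 | 0.0831 | 0.1386 |
| 3 | 26.927 | 0.1162 | 0.933 | 0.1129 | 0.2152 |

Write $W=W_3+\mu z$, where $W_3$ contains the Yukawa couplings, $z=H_u\cdot H_d$ and $\mu>0$. With $F_i=\partial W/\partial\phi_i$, the potential of the MSSM scalars is
$$V=\sum_i|F_i|^2+V_D+\sum_i m_i^2|\phi_i|^2+2\,{\rm Re}\Big[\sum_i a_i\phi_i\frac{\partial W_3}{\partial\phi_i}+B\mu z\Big].\tag{2.3}$$
An $R$ rotation makes the trilinear terms positive, so that $a_i(0)=m_i^2(0)=\frac13$ and $B(0)=\frac2{\sqrt3}e^{i\theta}$. The signs printed in Ref. [4] correspond to $\theta=\pi$.

The standard one-loop equations [15] give
$$a_i=\tfrac13+\sum_aC_i^ak_a-\nu_iP,\qquad m_i^2=\tfrac13+\sum_aC_i^an_a-\nu_i\Delta,\tag{2.4}$$
$$B=\tfrac2{\sqrt3}e^{i\theta}+2G_H-P,\qquad (\ln\mu)'=\gamma_H-\tfrac12p .\tag{2.5}$$
The coefficients are
$$C_q=(\tfrac1{30},\tfrac32,\tfrac83),\quad C_u=(\tfrac8{15},0,\tfrac83),\quad C_d=(\tfrac2{15},0,\tfrac83),\quad C_e=(\tfrac65,0,0),\quad C_l=C_H=(\tfrac3{10},\tfrac32,0).$$
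We have $\nu_i=1,\frac23,\frac13$ for $H_u,u_3,q_3$, and $\nu_i=0$ otherwise.

We use the following abbreviations:

- $\gamma_H$ and $G_H$ are the sums of $x_a$ and $k_a$ with weights $C_H$.
- $\gamma$, $G$ and $N$ are the sums of $x_a$, $k_a$ and $n_a$ with weights $C_q+C_u+C_H$.
- $G_d$ and $G_e$ are the analogues of $G$ for the down-quark and lepton couplings.

The functions $P$ and $\Delta$ vanish at $t=0$, and
$$p'=p(\gamma-2p),\qquad P'=pA,\qquad \Delta'=p(\Sigma+A^2),\tag{2.6}$$
where $A=1+G-2P$ is the top trilinear term and $\Sigma=1+N-2\Delta$.

These equations can be solved in terms of the couplings at the scale $t$ itself. Set
$$P_c=tp,\qquad A_c=1+t\gamma-2tp,\qquad \Delta_c=tp\,(1+A_c).\tag{2.7}$$
Differentiation shows that these functions satisfy Eq. (2.6) with $G$ replaced by $t\gamma$ and $N$ by $(t^2\gamma)'$. Without thresholds the replacements are identities. Equation (2.7) is then the exact solution, which is known from mirage mediation [16].

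To include thresholds, let $\sigma_1=t\gamma-G$, $\sigma_2=(t^2\gamma)'-N$ and $\rho_a=1-b_atx_a$. Since $b_a$ can only drop as $t$ grows, $\rho_a\ge r_a$. Between thresholds $(tx_a)'=x_a\rho_a$ and $(t^2x_a)''=2x_a\rho_a^2$, and at a threshold $(t^2x_a)'$ jumps upward. Hence $\sigma_1$ and $\sigma_2$ are non-negative and non-decreasing. Subtracting the two sets of equations gives
$$(P_c-P)'=p\,[\sigma_1-2(P_c-P)],\qquad(\Delta_c-\Delta)'=p\,[\sigma_2+A_c^2-A^2-2(\Delta_c-\Delta)].$$
The first equation implies $0\le A_c-A\le\sigma_1$. Also $A>0$, because $A'=G'-2pA$. Thus $P\le P_c$ and $\Delta\le\Delta_c$, for any spectrum of vector-like matter of this kind.

In our model $\sigma_{1,2}$ vanish for $t<t_1$. Table I gives $\sigma_1\le0.019$, $\sigma_2\le0.095$ and $A_c\le1.93$. The function $\gamma$ decreases from $1.146$ to $0.925$, and $p(1)=0.2342/\sin^2\beta$. For $\tan\beta\ge1.1$, which we assume, $2p(1)<\gamma(1)$ and so $p$ increases throughout. Integrating over the interval of length $1-t_1=0.425$ yields
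$$0.991\,tp\le P\le tp,\qquad 0\le\Delta_c(1)-\Delta(1)\le0.072\,p(1).\tag{2.8}$$

## 3. The special case

Let $m_1^2=m_{H_d}^2+\mu^2$, $m_2^2=m_{H_u}^2+\mu^2$ and $T=\tan^2\beta$. One Higgs doublet must remain light at $M_S$. Up to terms of order $M_Z^2/M_S^2$, this requires $m_1^2m_2^2=|B|^2\mu^2$ and $T=m_1^2/m_2^2$. Since $m_1^2-m_2^2=\Delta$, these conditions become one equation for $T$:
$$|B|^2=R\equiv\frac{m_1^4}{T\,(m_1^2-0.5704)},\qquad m_1^2=\frac{T\Delta}{T-1}.\tag{3.1}$$
Here $0.5704=m_{H_d}^2(1)$. For $\theta=0$ we have $B=1.4426-P$ and $\Delta_c=p\,(2.925-2p)$, with $p=0.2342\,(1+1/T)$.

As $T$ grows, the bounds on $m_1^2$ from Eq. (2.8) decrease and those on $B$ increase. At fixed $T$, $R$ increases with $m_1^2$ provided $m_1^2\ge1.141$. Evaluating the bounds at $T=2.00$ and $T=2.05$ we find:

- For $T\le2.00$: $m_1^2>1.51$ and $R>1.21>1.20>B^2$.
- For $T\ge2.05$ and $m_1^2\ge1.141$: $R<1.19<B^2$.
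- For $T\ge2.05$, $m_1^2<1.141$ and $m_{H_u}^2\le0$: $R=m_1^2m_2^2/\mu^2\le m_1^2<B^2$.

By continuity a solution exists. Every solution with radiative breaking ($m_{H_u}^2\le0$) has $2.00<T<2.05$, that is,
$$\tan\beta\approx1.41-1.43 .\tag{3.2}$$
At $M_S$ it satisfies
$$0.3485\le p\le0.3514,\qquad 0.946\le\mu\le0.996,\qquad m_1^2\ge1.46 .\tag{3.3}$$
The spectrum is given in Table II. The top-quark Yukawa coupling is only $0.68$ at $M_S$, so the perturbativity bound behind $m_t\lesssim155$ GeV no longer applies.

**Table II.** Running masses at $M_S$ for $\theta=0$, in units of $M\approx10^9$ GeV.

| $\tilde B$ | $\tilde W$ | $\tilde g$ | $\tilde H$ | $\tilde e_R$ | $\tilde l$ | $\tilde d_R$ | $\tilde u_R$ | $\tilde q_{1,2}$ | $\tilde t_R$ | $\tilde q_3$ | heavy Higgs |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 0.52 | 0.67 | 0.93 | 0.97 | 0.67 | 0.76 | 0.96 | 0.98 | 1.06 | 0.67 | 0.93 | 1.50 |

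The quartic coupling is now determined:
$$\lambda(M_S)=\tfrac18(g_2^2+\tfrac35g_1^2)\cos^22\beta=0.0070\pm0.0003 .\tag{3.4}$$
This agrees with the value $0.0084\pm0.0045$ inferred from experiment. At high scales $\lambda$ changes by about $0.003$ per GeV of $m_h$ [17], so
$$m_h=124.6\pm1.5\ (m_t,\alpha_3)\pm1.1\ ({\rm theory})\ {\rm GeV}.\tag{3.5}$$

The theory error is an estimate. It allows for a factor of three in $M_S$, from two-loop running and from $M_Q\ne M_S$. It also allows $\pm0.002$ for one-loop matching corrections to $\lambda$ [18], of which stop mixing contributes about $0.0008$.

A solution with $m_{H_u}^2>0$, if there is one, needs $\Delta<0.5704$ and hence $\tan\beta>6$. It would give $\lambda>0.05$ and is excluded. For $\theta=\pi$, Eq. (3.1) gives $\tan\beta\approx1.33$ and $\lambda\approx0.005$, which is also acceptable. Vacuum stability decides between the two signs.

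## 4. Stability of the vacuum

We assume that the supersymmetric mass $M_V$ of each vector-like pair is at least its own $B$-parameter. This holds if the light pairs have masses of a few times $M$.

**Result.** *For the $\theta=0$ solution and every scale between $M_S$ and $M_U$, the scalar potential is strictly positive everywhere except at the origin.*

The result holds at each scale separately. It is therefore independent of how the scale is tied to the field values in this range. Restoring the small negative mass of the light doublet moves the minimum by an amount of order $M_Z$. That region is described by the Standard Model, whose $\lambda$ stays positive up to $M_S$. The electroweak vacuum is thus the global minimum.

The proof completes squares, as in the classic bound on the $A$-term [19], but with coefficients that depend on the fields. It occupies steps (a)–(f).

### (a) Completing the squares

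Choose complex numbers $c_i$ such that the shifts $c_i-a_i$ are generation independent and add to zero in each Yukawa coupling. Then $a_i$ may be replaced by $c_i$ in Eq. (2.3), for arbitrary Yukawa matrices. Denote the Higgs coefficients by $c_U$ and $c_D$. Put $h_u=|H_u|$, $h_d=|H_d|$ and $h^2=h_u^2+h_d^2$. From $|F_i|^2+2{\rm Re}(c_i\phi_iF_i)\ge-|c_i\phi_i|^2$ we obtain
$$V\ge V_D+\sum_i(m_i^2-|c_i|^2)|\phi_i|^2+2\,{\rm Re}[(B-c_U-c_D)\mu z].\tag{4.1}$$
This holds point by point, so the $c_i$ may be chosen differently at each point.

The $SU(2)$ part of $V_D$ is $\frac18g_2^2|\vec D|^2$, with $\vec D=\sum\phi^\dagger\vec\sigma\phi$. The two Higgs doublets contribute to $\vec D$ a vector of length $wh^2$, where
$$\zeta=2|z|/h^2,\qquad w=\sqrt{1-\zeta^2},\qquad wh^2\ge|h_u^2-h_d^2| .$$
For any $\xi\ge0$ we have $\frac18g_2^2|\vec D|^2\ge\xi|\vec D|-2\xi^2/g_2^2$. The triangle inequality then gives
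$$V_D\ge\xi wh^2-\xi\sum_{\rm other\ doublets}|\phi_i|^2-\frac{2\xi^2}{g_2^2}.\tag{4.2}$$

We take $\xi=0.293+0.236\,t$. By our assumption on $M_V$, each vector-like scalar adds at least $m_i^2|\phi_i|^2$ to $V$, and $m_i^2>\xi$. These fields can therefore be dropped.

### (b) Bounds on the running parameters

The functions $k_a$ and $n_a$ are concave. They lie above their chords and below their tangents at $t=1$. From Table I,
$$\begin{gathered}0.906t\le G\le0.134+0.774t,\qquad 0.88t\le G_d\le G,\qquad N\ge1.647t,\\ 0.36t\le G_e\le0.139+0.227t,\qquad 0.287t\le2G_H\le0.102+0.187t .\end{gathered}$$

Next, $p'\le\gamma^2/8$. This is less than $0.165$ always, and less than $0.125$ for $t\ge\frac12$. With Eq. (3.3) we get $p\ge0.203+0.145t$ everywhere, and $p\ge0.286$ for $t\ge\frac12$. Equations (2.7) and (2.8) now give
$$0.2t+0.143t^2\le P\le0.3514t,\qquad\Delta\le0.781t .$$
For the last bound we used that $\Delta_c$ increases with $p$, and that $t\gamma-0.703t$ increases with $t$.

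It follows that $A\ge1$ and $\Sigma\ge1+0.085t$. Hence $\Delta'\ge0.4$ and $\Delta\ge0.4t$. Equations (2.4) and (2.5) yield
$$1.09\le B\le1.257-0.013t-0.143t^2\le1.40-0.299t,\tag{4.3}$$
$$\begin{gathered}m_l^2=m_{H_d}^2\ge\tfrac13+0.236t,\qquad m_q^2\ge\tfrac13+0.52t,\qquad m_{u_{1,2}}^2\ge\tfrac13+0.62t,\\ m_d^2\ge\tfrac13+0.58t,\qquad m_{u_3}^2\ge\tfrac13,\qquad m_e^2\ge\tfrac13 .\end{gathered}\tag{4.4}$$
The average Higgs soft mass squared, $S=m_{H_d}^2-\Delta/2$, obeys $S\ge\frac13-0.155t$.

Finally, $\gamma_H$ is convex, so $0.144+0.05(1-t)\le\gamma_H\le0.225-0.08t$. Integrating Eq. (2.5) backward from Eq. (3.3) gives $0.90\le\mu\le1.01$ everywhere, and $\mu\ge0.94$ for $t\ge\frac12$.

### (c) The Higgs mass matrix

Let $\Omega=S+\mu^2-B\mu$. We show that for all $t$
$$\Omega\ge0.05,\qquad m_1^2m_2^2-B^2\mu^2=\Omega(\Omega+2B\mu)-\tfrac14\Delta^2\ge0,\tag{4.5}$$
with equality in the second relation only at $t=1$.

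For $t\le\frac12$ the solution (2.7) is exact, and
$$\Omega=\Big(\mu-\tfrac1{\sqrt3}\Big)^2+t\Big[\sum_aC_H^ax_a(1+r_a-2\mu)-p(1-\mu)-tp\big(\tfrac12\gamma-p\big)\Big].$$
This increases with $\mu$, since $2\mu>B$, so we may set $\mu=0.9$. We use $r_a\ge0.678$ and $p(\frac12\gamma-p)\le\gamma^2/16$. Then
$$\Omega\ge0.104-\tfrac12(0.028+0.036+0.042)>0.05 .$$
Moreover $\Omega(\Omega+2B\mu)>0.098$, while $\frac14\Delta^2<0.039$.

For $t\ge\frac12$ we differentiate:
$$\Omega'=-2x_a(0)\sum_aC_H^ar_a^2(\mu-r_a)+(2\mu-B)\mu'-\tfrac12p\,[\Sigma-\mu^2+(A-\mu)^2].$$
Here $0.519\le r_{1,2}\le0.801$, so $r_a^2(\mu-r_a)\ge0.089$ and the first term is below $-0.039$. Since $\gamma_H\le0.175$, we have $\mu'/\mu\le0.032$, and the second term is below $0.031$. The third is negative because $\Sigma>1.04>\mu^2$. Thus $\Omega$ decreases, and
$$\Omega\ge\Omega(1)=\tfrac12m_1^2(1-\cot\beta)^2>0.06 .$$

On the same interval $B'\le0.274-0.286<0$ and $\Delta'/\Delta>0.5$. Hence $\Omega(\Omega+2B\mu)/\Delta^2$ decreases. It equals $\frac14$ at $t=1$, which proves Eq. (4.5).

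### (d) The sfermion coefficients

Given $c_U$ and $c_D$, the following choice meets the conditions of step (a):
$$\begin{gathered}c_l=0.2,\qquad c_{q_i}=0.2+0.3t-\nu_{q_i}P,\qquad c_e=0.8+G_e-c_D,\\ c_{d}=0.8-0.3t+G_d-c_D,\qquad c_{u_i}=0.8-0.3t+G-(1+\nu_{u_i})P-c_U .\end{gathered}$$
By Eq. (4.4), the doublets $l$ and $q_i$ satisfy $m_i^2-c_i^2\ge\xi$.

### (e) Small Higgs fields, $h\le11$

Here we complete every square except that of $H_d$. We write $F_{H_d}=\mu H_u+J$, where
$$|J|\le\tfrac12y\,(|q|^2+|d|^2+|l|^2+|e|^2)$$
and $y$ is the largest down-type or lepton Yukawa coupling. By Eqs. (2.1) and (3.2), $y<0.018$ at $M_S$, and it decreases toward $M_U$.

Take $c_D=1$ and $c_U=B\mu^2/m_1^2$, which lies between $0.63$ and $0.95$. Using $|F_{H_d}|^2\ge\mu^2h_u^2-2\mu h_u|J|$ and $V_D\ge0$, we find
$$\begin{aligned}V\ge{}&(m_2^2-c_U^2)h_u^2+m_{H_d}^2h_d^2-2(B-c_U)\mu h_uh_d\\&+\sum_{\rm sfermions}(m_i^2-c_i^2)|\phi_i|^2-2(\mu h_u+h_d)|J| .\end{aligned}$$
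The quadratic form in the first line has determinant $m_{H_d}^2(m_2^2-B^2\mu^2/m_1^2)$. It is non-negative by Eq. (4.5).

In the second line, $|c_e|\le0.2$ and $-0.2\le c_d\le0.474t$. So $m_i^2-c_i^2\ge0.293$ for $q,d,l,e$. This exceeds $yh\sqrt{\mu^2+1}<0.282$, and the term in $J$ is absorbed. For the up-type singlets, $c_{u_i}\ge-0.15$, and $c_{u_i}$ lies below the bounds in Eq. (4.6), so $c_{u_i}^2<m_{u_i}^2$.

Therefore $V\ge0$, and $V=0$ requires all sfermions to vanish. The remaining Higgs mass terms vanish only along the light doublet at $t=1$. There $V_D>0$, because $\tan\beta\ne1$.

### (f) Large Higgs fields, $h\ge11$

Take $c_U=c-j$ and $c_D=c+j$, with $j=0.15t$ and $|c-0.7|\le0.25$. The bounds of step (b) give
$$\begin{gathered}|c_e|\le0.489+0.077t,\qquad|c_d|\le0.484+0.324t,\\|c_{u_{1,2}}|\le0.484+0.424t,\qquad|c_{u_3}|\le0.484+0.291t-0.238t^2<0.574 .\end{gathered}\tag{4.6}$$
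By Eq. (4.4), each of these is below the corresponding mass. For the linear bounds it suffices to check $t=0$ and $t=1$. All sfermion terms in Eqs. (4.1) and (4.2) are therefore non-negative.

Write $-2\mu\bar z/h^2=\mu\zeta e^{i\psi}$. What remains is $V\ge Kh^2-2\xi^2/g_2^2$, with
$$K=S-j^2-|c|^2+\mu\zeta\,{\rm Re}[(2c-B)e^{-i\psi}]+\big(\xi-|\tfrac12\Delta-2j\,{\rm Re}\,c|\big)w .$$
The coefficient of $w$ is at least $0.293-0.02t$. We distinguish two cases.

For $\zeta\le0.8$ we have $w\ge0.6$, and we choose $c=B/2$. Then
$$K\ge\tfrac13-0.155t-0.0225t^2-\tfrac14(1.40-0.299t)^2+0.6\,(0.293-0.02t).$$
This is concave in $t$ and exceeds $0.016$ at both ends.

For $\zeta\ge0.8$ we choose $c=0.7+0.25e^{i\psi}$. The coefficient of $\cos\psi$, apart from the term in $w$ already bounded, is $(1.4-B)\mu\zeta-0.35<0$. The worst case is thus $\psi=0$, and
$$K\ge\Omega-(\mu-0.95)^2-j^2-(1.9-B)\mu(1-\zeta)+0.273\,w .$$
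This is concave in $\zeta$. By Eqs. (4.3) and (4.5) it exceeds $0.023$ at $\zeta=0.8$ and at $\zeta=1$.

In both cases $Kh^2>1.9$. Since $g_2^2\ge0.333$, we have $2\xi^2/g_2^2<1.7$. Hence $V>0$, and the proof is complete.

### (g) The other sign

For $\theta=\pi$ the parameters at $M_S$ are $m_1\approx1.36$, $m_2\approx1.02$, $\mu\approx1.13$, $A\approx1.18$ and $m_{q_3}^2+m_{u_3}^2\approx1.29$. Consider the $D$-flat point $|H_u^0|=1$, $|H_d^0|=0.8$, $|\tilde t_L|=|\tilde t_R|=0.6$, in units of $M/y_t$. For this sign the $A$, $B$ and $\mu$ cross terms can all be made negative together, and
$$y_t^2V=(m_2-0.8m_1)^2+0.36\,[2.36+m_{q_3}^2+m_{u_3}^2-2(A+0.8\mu)]\approx-0.18 .$$
The sign used in Ref. [4] therefore leaves a deeper colour-breaking minimum even at this high scale.

## 5. Prospects for tests and conclusions

Once the matter content and $\theta=0$ are chosen, no continuous parameter is left to adjust the Higgs mass. The three gauge couplings and the string relation fix $M_U$, $\alpha_U$, $M_S$ and the heavy $D$ mass. The electroweak scale fixes $\mu$, and $m_t$ fixes $y_t$. The model can be tested in the following ways.

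(i) *Top-quark mass.* The largest error in Eq. (3.5) comes from $m_t$ and $\alpha_3$. Better measurements, together with a two-loop treatment above $M_S$, would check Eq. (3.4) directly.

(ii) *Colliders.* The model predicts Standard Model Higgs couplings and no accessible sparticles. The discovery of any superpartner would rule it out.

(iii) *Cosmology.* The lightest superpartner is the bino, with a mass of about $5\times10^8$ GeV. It cannot be a thermal relic, so either $R$-parity is slightly broken or reheating occurs well below this mass. The neutralino dark matter of Ref. [4] is lost.

We conclude that the special dilaton scenario is compatible with unification at the heterotic scale, with the measured $m_t$ and $m_h$, and with an absolutely stable vacuum. Three limitations remain. The light doublet requires $\mu$ to be tuned to about one part in $10^{14}$. The vector-like content and the relation $M_Q\sim M_S$ are assumed rather than derived from a compactification. Finally, as in Ref. [4], we have not supplied a hidden sector that produces Eq. (1.1) with vanishing vacuum energy.
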